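# The Exact Power of Leftist Grammars and Transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a leftist grammar, a letter may insert or delete its left neighbour and do nothing else. Chambart and Schnoebelen showed that the transitive closure of an upward-closed anchored leftist transformation is again an anchored transformation. We prove that (1) these upward-closed transformations are exactly the stuttering-invariant relations computed by machines with insertion errors, (2) transitive closures can be built without assuming upward closure and, empty outputs apart, without anchors, and (3) accessibility, reachability and safety for leftist grammars are $\mathbf F_{\omega^\omega}$-complete.

## 1 Introduction

Leftist grammars come from the work of Motwani *et al.* on protection systems [MPSV00], where their accessibility and safety problems are stated to be decidable. Their rules have the form $a\to ba$ or $cd\to d$. A letter keeps no record of what it has done, so it may repeat an action or stop at any time. This makes the grammars hard to program.

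Their power has been uncovered gradually. Jurdziński and Loryś found leftist languages that are not context-free [JL07]. Jurdziński proved that accessibility is PSPACE-hard [Jur07], and then that it is not primitive recursive [Jur08].

Chambart and Schnoebelen [CS10] studied the grammars as word transformers. Their Transitive Closure Theorem applies to transformers that are *anchored* and whose outputs are *upward closed* for the subword ordering. They intended it as a step toward a simulation of lossy channel systems, which they announced together with a matching upper bound. We know of no published proof of either claim, nor of a lower bound beyond that of [Jur08]. They also noted that the decidability proof in [MPSV00] needs repair.

**Our Contribution.** We characterize the transformations covered by the theorem of [CS10]: they are the stuttering-invariant relations computed by tape machines with insertion errors (Theorem 7.1).

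We then extend that theorem to outputs that are not upward closed (Theorem 7.2). For anchored transformers, it is enough that the initial anchor inserts nothing, which can always be arranged in the upward-closed case. For transformers without anchors, the construction works for all nonempty outputs, and we determine exactly when it extends to the empty output. Examples show that neither restriction can be dropped. They also show that the Composition Theorem of [CS10] needs a proviso on empty outputs.

The same tools prove that accessibility, reachability and safety are $\mathbf F_{\omega^\omega}$-complete, which confirms the announcement in [CS10] and gives an independent proof of decidability. Moreover, *fixed* grammars already reach every level $\mathbf F_{\omega^k}$ (Theorem 6.1).

Several ingredients come from earlier work. Leftmost derivations are from [Jur07, CS10]. Rewriting a word by a chain of insertions, and alternating between two alphabets, are used in [CS10]. Insertion errors in channel machines go back to [CFP96].

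The difference lies in how we treat a chain that stops too early. The construction of [CS10] has to detect and exclude such chains. We make them harmless: a simulated rule writes its right-hand side *before* erasing its left-hand side, so that an interruption is just an insertion error.

**Outline of the Paper.** Sections 2 and 3 fix notations and present derivations as runs on two stacks. Section 4 defines machines with insertion errors and shows that they simulate leftist grammars. Section 5 gives the converse simulation. It is applied to decision problems in Section 6 and to transformations in Section 7. Some technical proofs are in the appendices.

## 2 Basic Definitions and Notations

**Words.** We write $x\sqsubseteq y$ when $x$ is a scattered subword of $y$. Stuttering equivalence, $\approx$, is the least congruence with $a\approx aa$ for every symbol $a$. For $y=a_1\cdots a_n$, we write $x\preceq y$ when $x\in a_1^*\cdots a_n^*$. Equivalently, $x\approx x'\sqsubseteq y$ for some $x'$. The relation $\preceq$ is transitive. If $x$ has no two equal adjacent letters, then $x\preceq y$ iff $x\sqsubseteq y$.

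**Relations.** The composition $R.R'$ applies $R$ first. We write $R^+$ and $R^*$ for the transitive and reflexive-transitive closures. In products with a relation $R\subseteq A^*\times C^*$, the relations $\sqsubseteq$, $\approx$ and $\preceq$ are taken over $A^*$ on the left and over $C^*$ on the right. We call $R$ *upward closed* if $R=R.{\sqsubseteq}$, and *stuttering-invariant* if $R={\approx}.R.{\approx}$. We call it *coherent* if
$$\varepsilon\mathrel R\varepsilon\qquad\text{and}\qquad u\mathrel R v\ \wedge\ u'\mathrel R\varepsilon\ \text{ imply }\ uu'\mathrel R v .$$

**Complexity.** We use the fast-growing classes $\mathbf F_\alpha$ of [Sch16]. The multiply-recursive problems form $\bigcup_k\mathbf F_{\omega^k}$, and $\mathbf F_{\omega^\omega}$ is the class of hyper-Ackermannian problems.

## 3 Leftist Grammars and Transformers

A *leftist grammar* $G=(\Sigma,P,g)$ has a finite alphabet $\Sigma$, an axiom $g\notin\Sigma$, and rules of two kinds. From now on, $a\to b$ ("$a$ inserts $b$") denotes the rule that rewrites $a$ into $ba$, and $a\dashrightarrow b$ ("$a$ deletes $b$") the rule that rewrites $ba$ into $a$. The axiom is never inserted or deleted. One rewrite step is written $\Rightarrow$, and $L(G)=\{u\in\Sigma^*\mid ug\Rightarrow^*g\}$.

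A *letter* is an occurrence of a symbol, followed along a derivation. A symbol is *inactive* if it inserts and deletes nothing. A *path* is a nonempty word $t_1\cdots t_m$ with $t_{j+1}\to t_j$ for all $j<m$.

### 3.1 Runs and Calls

We split a word into a *store* $x$ and an *agenda* $w$. A *run* is a sequence of the following moves:
$$
\begin{aligned}
\langle x,aw\rangle&\rightarrowtail\langle x,baw\rangle&&\text{if }a\to b&&\text{(insertion)},\\
\langle xb,aw\rangle&\rightarrowtail\langle x,aw\rangle&&\text{if }a\dashrightarrow b&&\text{(deletion)},\\
\langle x,aw\rangle&\rightarrowtail\langle xa,w\rangle&&&&\text{(return)}.
\end{aligned}
$$

**Lemma 3.1.** $ug\Rightarrow^*vg$ iff $\langle\varepsilon,ug\rangle\rightarrowtail^*\langle v,g\rangle$.

*Proof.* A move either rewrites the underlying word or leaves it unchanged. Conversely, every derivation has a leftmost equivalent [CS10, Prop. 3.1]: when a letter acts, the letters already on its left never act afterwards. A run follows such a derivation by using returns to bring the next active letter to the front of the agenda. ∎

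A *call of $t$* from $x$ to $y$ is a run $\langle x,t\rangle\rightarrowtail^*\langle y,\varepsilon\rangle$. Note that $y$ ends with $t$. A run $\langle x,a\rangle\rightarrowtail^*\langle y,a\rangle$ is a succession of deletions by $a$ and of calls of symbols that $a$ inserts.

We say that a path $t_1\cdots t_m$ *erases* a word $x$ if $x=x_1\cdots x_m$, where $t_j$ has a deletion rule for every letter of $x_j$. The next lemma is a variant of the analysis of simple transformers in [CS10, Sect. 5].

**Lemma 3.2.**

1. If a path $\pi$ ends with $t$ and erases $x'$, there is a call of $t$ from $xx'$ to $x\pi$, for any $x$.
2. Let $Z$ be a set of symbols that insert only symbols of $Z$ and delete no symbol of $Z$. Every call of $t\in Z$ leads from some $xx'$ to some $xs$ with $s\in Z^*$, where $x'$ is erased by a path $\pi\sqsubseteq s$ that ends with $t$.

*Proof.* 1. From right to left, each letter of $\pi$ deletes its factor and inserts the next letter. Then they all return.

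2. Just before the first return, the agenda is a path $\pi$ that erases the suffix $x'$ deleted so far. After that return, the store always ends with a symbol of $Z$, so there is no further deletion. ∎

The *chain rules* of a language $L$ are the rules $t\to t'$ for all two-letter factors $t't$ of words of $L$. We only use them when $L$ is given by a regular expression in which no symbol occurs twice. The paths that end with the last symbol of some word of $L$ are then exactly the nonempty suffixes of words of $L$.

### 3.2 Transformers

Following [CS10], a *leftist transformer* (LTr) $G:A\vdash C$ is a grammar with $\Sigma=A\uplus B\uplus C$ in which the *input* symbols $A$ are inactive and never inserted. The symbols of $B$ are *temporary* and those of $C$ are *output* symbols. It realizes the *leftist transformation*
$$R_G=\{(u,v)\in A^*\times C^*\mid ug\Rightarrow^*vg\}.$$
For such $u$ and $v$, Lemma 3.1 shows that $u\mathrel{R_G}v$ iff $\langle u,g\rangle\rightarrowtail^*\langle v,g\rangle$. We allow rules $g\dashrightarrow a$ with $a\in A$. They can be replaced by $g\to t$, $t\dashrightarrow a$ and $g\dashrightarrow t$ for a fresh temporary $t$.

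An *anchored* transformer (ALTr) also has two distinct anchors $b_1,b_2\in B$. It realizes the *anchored transformation*
$$S_G=\{(u,v)\in A^*\times C^*\mid b_1ug\Rightarrow^*b_2vg\}.$$
We call it *passive* if $b_1$ inserts nothing.

**Fact 3.3.** A relation $S\subseteq A^*\times C^*$ is realized by a passive ALTr iff there is an LTr $G':A\uplus\{b_1\}\vdash C\uplus\{b_2\}$ such that $u\mathrel Sv\Leftrightarrow b_1u\mathrel{R_{G'}}b_2v$ for all $u\in A^*$ and $v\in C^*$.

Indeed, the initial letter $b_1$ of a passive ALTr never acts. It can be replaced by a fresh input symbol that is deleted by the same symbols as $b_1$. In the other direction, one declares $b_1$ and $b_2$ temporary.

The first item below is a form of the closure property of [CS10, Sect. 4].

**Lemma 3.4 (see App. A).**

1. $R_G={\preceq}.R_G.{\approx}$ for every LTr, and $S_G={\preceq}.S_G.{\approx}$ for every ALTr.
2. $R_G$ is coherent.
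3. If $u\mathrel{R_G}vc$ with $c\in C$, then $g\Rightarrow^*cg$.

## 4 Machines with Insertion Errors

A *gainy machine* $\mathcal M$ has a finite set $Q$ of states, an initial state $p$, a final state $f$, a tape alphabet $\Gamma$, and finitely many rules $\ell\mapsto r$. Let $\Omega=Q\uplus\Gamma\uplus\{\triangleright,\triangleleft\}$. The two sides of a rule are both in $\Gamma^*Q\Gamma^*$, both in $\triangleright\Gamma^*Q\Gamma^*$, or both in $\Gamma^*Q\Gamma^*\triangleleft$.

For $z,z'\in\Omega^*$, we write $z\leadsto z'$ in two cases:

- $z=x\ell y$ and $z'=xry$ for a rule $\ell\mapsto r$ (a *perfect step*);
- $z\sqsubseteq z'$ (an *error step*).

A *configuration* is a word of $\triangleright\Gamma^*Q\Gamma^*\triangleleft$. Given $X,Y\subseteq\Gamma$, the machine computes
$$\{(u,v)\in X^*\times Y^*\mid {\triangleright}up{\triangleleft}\leadsto^*{\triangleright}vf{\triangleleft}\}.$$
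Such a relation $M$ is called *gainy*. It satisfies $M={\sqsubseteq}.M.{\sqsubseteq}$.

Errors may insert states and end markers, but this gives no extra power.

**Lemma 4.1.** A computation between two configurations only visits configurations. If $u\in\Gamma^*$ and $up\leadsto^*z$ for a configuration $z$, then ${\triangleright}up{\triangleleft}\leadsto^*z$.

*Proof.* No step decreases the number of states or of either marker. Having a $\triangleright$ that is not the first letter, or a $\triangleleft$ that is not the last, is preserved by all steps. So in both cases every word visited is in $(\triangleright+\varepsilon)\Gamma^*Q\Gamma^*(\triangleleft+\varepsilon)$. In the first case no marker is missing. In the second, adding the missing markers to every word preserves all steps. ∎

**Lemma 4.2 (see App. B).** If $\tau$ is given by a finite transducer, then ${\sqsubseteq}.\tau.{\sqsubseteq}$ is gainy. Gainy relations are closed under union, composition and transitive closure. The machines can be built in logarithmic space.

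Gainy machines can also simulate leftist grammars. This needs an argument, since an error in the agenda creates a letter that may act. The machine checks, at each return, that the agenda is a path. A spurious letter that passes the check could have been inserted legally.

**Proposition 4.3 (see App. C).** Let $G$ be a leftist grammar, and let $A\subseteq\Sigma$ be a set of inactive symbols that are never inserted. Let $C\subseteq\Sigma\setminus A$, let $\alpha\in(\Sigma\setminus A)^*$, and let $L\subseteq(\Sigma\setminus A)^*$ be given by a finite automaton. Then
$$\{(u,v)\in A^*\times C^*\mid \alpha ug\Rightarrow^*\beta v'g\text{ for some }\beta\in L\text{ and }v'\sqsubseteq v\}$$
is gainy. A machine for it, with $|\Sigma|+1$ tape symbols, can be built in logarithmic space.

Taking $(\alpha,L)=(\varepsilon,\{\varepsilon\})$ or $(b_1,\{b_2\})$ gives:

**Corollary 4.4.** $R_G.{\sqsubseteq}$ is gainy for every LTr, and $S_G.{\sqsubseteq}$ is gainy for every ALTr.

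## 5 Simulating Gainy Machines with Leftist Rules

Fix a gainy machine $\mathcal M$ and a symbol $\#\notin\Omega$.

### 5.1 Encoding Words

The *code* of $z=a_1\cdots a_n\in\Omega^*$ is $[z]=\#a_1\#\cdots\#a_n\#$, with $[\varepsilon]=\#$. A word $\xi$ over $\Omega\cup\{\#\}$ *accounts for* $z$ if $[z']\sqsubseteq\xi$ for some $z'$ with $z\leadsto^*z'$. In particular, a code $[z']$ accounts for $z$ iff $z\leadsto^*z'$.

**Lemma 5.1.** If $\xi$ accounts for $z$, then so does $\xi'$ in each of these cases:

1. $\xi\preceq\xi'$;
2. $\xi=\xi_1[\ell]\xi_2$ and $\xi'=\xi_1[r]\xi_2$ for a rule $\ell\mapsto r$.

*Proof.* Let $z\leadsto^*z'$ with $[z']\sqsubseteq\xi$. In case 1 we have $[z']\preceq\xi'$. A code has no equal adjacent letters, so $[z']\sqsubseteq\xi'$.

In case 2, fix an embedding of $[z']$ in $\xi$. Write $z'=z_1yz_2$, where the letters of $z_1$, $y$ and $z_2$ are sent to $\xi_1$, $[\ell]$ and $\xi_2$ respectively. Then $y\sqsubseteq\ell$, so $z'\leadsto z_1\ell z_2\leadsto z_1rz_2$. Moreover, $[z_1]$ without its last $\#$ embeds in $\xi_1$, and $[z_2]$ without its first $\#$ embeds in $\xi_2$. Hence $[z_1rz_2]\sqsubseteq\xi'$. ∎

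### 5.2 The Driver

We use grammar symbols $t$ that carry a *colour*, 0 or 1, and two labels $\mathrm{rd}(t),\mathrm{wr}(t)\in\Omega\cup\{\#,\varepsilon\}$. We say that $t$ *reads* $\mathrm{rd}(t)$ and *writes* $\mathrm{wr}(t)$, and extend both maps to morphisms. For each colour there are the following words, called *blocks*, whose symbols are all distinct:

- **copy blocks:** for each $\gamma\in\Omega\cup\{\#\}$, a single symbol that reads and writes $\gamma$;
- **rule blocks:** for each rule $\ell\mapsto r$, a word $t_1\cdots t_m\,t'_1\cdots t'_n$ with $m=|[\ell]|$ and $n=|[r]|$. Here $t_j$ reads the $j$-th letter of $[\ell]$ and writes $\varepsilon$, while $t'_j$ reads $\varepsilon$ and writes the $j$-th letter of $[r]$.

We say that $t$ *matches* $t'$ if $\mathrm{wr}(t')\in\{\mathrm{rd}(t),\varepsilon\}$. Let $L_i$ be the set of nonempty concatenations of blocks of colour $i$. The *driver* consists of the block symbols, one more symbol $d$, and these rules:

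- the chain rules of $L_0$ and $L_1$;
- $d\to t$ for the last symbol $t$ of every block;
- $t\dashrightarrow t'$ whenever the block symbol $t$ matches a symbol $t'$ of the other colour.

In Section 7 we add further coloured symbols, which only have a $\mathrm{wr}$ label. The last group of rules applies to them too, and so does everything in this section.

By the definition of $\preceq$, if $s$ is a word of coloured symbols and each symbol of a path $\pi$ deletes exactly those symbols of $s$ that it matches, then
$$\pi\text{ erases }s\quad\text{iff}\quad \mathrm{wr}(s)\preceq\mathrm{rd}(\pi).\tag{Match}$$

**Lemma 5.2 (Simulation Lemma).** Let $s$ be a word of coloured symbols.

1. If $s$ is monochromatic, $\mathrm{wr}(s)\sqsubseteq[z]$ and $z\leadsto^*z'$, then $\langle s,d\rangle\rightarrowtail^*\langle s',d\rangle$ for some monochromatic $s'$ with $\mathrm{wr}(s')\sqsubseteq[z']$.
2. If $\langle s,d\rangle\rightarrowtail^*\langle s',d\rangle$ and $\mathrm{wr}(s)$ accounts for $z$, then $s'$ is a word of coloured symbols and $\mathrm{wr}(s')$ accounts for $z$.

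*Proof.* 1. It suffices to treat one step $z\leadsto z'$. For an error step, take $s'=s$. For a perfect step, choose a colour not used in $s$. Surround the block of the rule with copy blocks to obtain a path $\pi$ of that colour with $\mathrm{rd}(\pi)=[z]$ and $\mathrm{wr}(\pi)=[z']$. By (Match) and Lemma 3.2(1), one call replaces $s$ with $\pi$.

2. Since $d$ deletes nothing, it suffices to treat one call made by $d$. Apply Lemma 3.2(2) to the block symbols of its colour. The call leads from $s=s_0s_1$ to $s'=s_0s_2$, and there is a path $\pi\sqsubseteq s_2$ with $\mathrm{wr}(s_1)\preceq\mathrm{rd}(\pi)$. By Lemma 5.1, $\mathrm{wr}(s_0)\,\mathrm{rd}(\pi)$ accounts for $z$.

Now $\pi=\pi_1\cdots\pi_k$, where $\pi_1$ is a suffix of a block and the other $\pi_j$ are blocks. There are two possibilities for each $\pi_j$:

- It is a copy block, or a suffix of the writing half of a rule block. Then $\mathrm{rd}(\pi_j)\sqsubseteq\mathrm{wr}(\pi_j)$.
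- It contains the whole writing half of the block of a rule $\ell\mapsto r$. Then $\mathrm{rd}(\pi_j)\sqsubseteq[\ell]$ and $\mathrm{wr}(\pi_j)=[r]$.

In both cases Lemma 5.1 lets us replace the factor $\mathrm{rd}(\pi_j)$ with $\mathrm{wr}(\pi_j)$. So $\mathrm{wr}(s_0\pi)$ accounts for $z$, and so does its superword $\mathrm{wr}(s')$. ∎

## 6 Encoding Lossy Channel Systems in Leftist Grammars

Given $G$ and $u$, *Accessibility* asks whether $u\in L(G)$. *Reachability* asks whether $ug\Rightarrow^*vg$ for a given $v$. *Safety* asks whether all $v$ with $ug\Rightarrow^*vg$ belong to a given regular language.

**Theorem 6.1.**

1. Accessibility, Reachability and Safety are $\mathbf F_{\omega^\omega}$-complete.
2. Every language $L(G)$ is multiply recursive. For every $k\geq2$ there is a grammar $G_k$ such that $L(G_k)$ is $\mathbf F_{\omega^k}$-hard.

A *lossy channel system* (LCS) is a finite automaton that reads and writes one FIFO channel, from which messages may vanish. We use three facts on reachability between two given LCS configurations:

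- It is $\mathbf F_{\omega^\omega}$-complete [CS08, Sch16].
- It is multiply recursive for every fixed message alphabet [SS11].
- It is $\mathbf F_{\omega^k}$-hard with $k+2$ messages, for $k\ge2$ [KS13].

A loss is an insertion error read backwards, so these facts transfer to gainy machines.

**Lemma 6.2 (see App. D).** Deciding $z\leadsto^*z'$, given a gainy machine and two configurations, is $\mathbf F_{\omega^\omega}$-complete. It is multiply recursive for every fixed tape alphabet. For every $k\geq2$, it is $\mathbf F_{\omega^k}$-hard for some fixed machine.

### 6.1 Associating a Grammar $G_{\mathcal M}$ with $\mathcal M$

The grammar $G_{\mathcal M}$ consists of the driver, the axiom, and a *checker* $\kappa_\gamma$ for each $\gamma\in\Omega\cup\{\#\}$. The checker $\kappa_\gamma$ deletes $d$, all checkers, and all coloured symbols that write $\gamma$ or $\varepsilon$. The axiom deletes the checkers. There are no other rules.

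Let $z,z'$ be configurations with $[z']=\gamma_1\cdots\gamma_m$, and let $s_z$ be the word of copy blocks of colour 0 that writes $[z]$. Define
$$W(z,z')=s_z\;d\;\kappa_{\gamma_m}\cdots\kappa_{\gamma_1}.$$

### 6.2 Correctness of the Encoding

**Lemma 6.3.** $z\leadsto^*z'$ iff $W(z,z')\in L(G_{\mathcal M})$.

*Proof.* Let $s$ be a word of coloured symbols. The checkers and the axiom insert nothing, and the axiom deletes no coloured symbol. Hence
$$\langle sd,\kappa_{\gamma_m}\cdots\kappa_{\gamma_1}g\rangle\rightarrowtail^*\langle\varepsilon,g\rangle\quad\text{iff}\quad\mathrm{wr}(s)\in\gamma_1^*\cdots\gamma_m^*,$$
that is, iff $\mathrm{wr}(s)\preceq[z']$. If $z\leadsto^*z'$, we let the letters of $s_z$ return and obtain such an $s$ from Lemma 5.2(1).

Conversely, consider a run from $\langle\varepsilon,W(z,z')g\rangle$ to $\langle\varepsilon,g\rangle$. Until $d$ reaches the front of the agenda, only symbols of colour 0 are involved, so nothing is deleted. The store is then a superword of $s_z$, and what it writes accounts for $z$. When $d$ returns, the store is some $sd$ where $\mathrm{wr}(s)$ accounts for $z$, by Lemma 5.2(2). Since $\mathrm{wr}(s)\preceq[z']$, the code $[z']$ accounts for $z$. ∎

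*Proof of Theorem 6.1.* The lower bounds for Accessibility and for fixed grammars follow from Lemmas 6.2 and 6.3. Accessibility is a special case of Reachability, which is a special case of the complement of Safety.

For the upper bounds, use Proposition 4.3 with $A=C=\varnothing$ and $\alpha=u$. The resulting relation contains $(\varepsilon,\varepsilon)$ iff $ug\Rightarrow^*vg$ for some $v\in L$. The tape alphabet depends only on $G$, so Lemma 6.2 gives both bounds. For Safety one first complements the given language, at exponential cost. ∎

## 7 Leftist Transformations and Their Transitive Closure

This section proves the following two results.

**Theorem 7.1 (Characterization).** Let $A$ and $C$ be disjoint, and let $M\subseteq A^*\times C^*$ be upward closed.

1. $M$ is an anchored transformation iff it is gainy and stuttering-invariant. The ALTr can be taken passive, and both translations use logarithmic space.
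2. $M$ is a leftist transformation iff it is gainy, stuttering-invariant and coherent.

As in [CS10], a transformation from $A^*$ to $C^*$ is iterated through a bijection $h:C\to A$, extended to words.

**Theorem 7.2 (Transitive Closure and Composition).**

1. Let $G:A\vdash C$ be an ALTr such that $G$ is passive or $S_G$ is upward closed. Then $S_G.(h.S_G)^*$ is realized by a passive ALTr, which can be built in logarithmic space.
2. Let $R=R_G.(h.R_G)^*$ for any LTr $G:A\vdash C$, or let $R=R_{G_1}.R_{G_2}$ for any LTr's $G_1:A\vdash A'$ and $G_2:A'\vdash C$ with $A\cap C=\varnothing$. Then $R\setminus(A^+\times\{\varepsilon\})$ is realized by an LTr, which can be built in logarithmic space. The relation $R$ itself is a leftist transformation iff it is coherent.

Both come from one construction, which places a gainy machine in front of an arbitrary transformer.

**Lemma 7.3 (Preprocessing Lemma).** Let $M\subseteq X^*\times A^*$ be computed by a gainy machine, let $G:A\vdash C$ be an LTr with $X\cap C=\varnothing$, and let $E\subseteq X$. Define
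$$K=\bigl(({\approx}.M.R_G)\cap(X^+\times C^+)\bigr)\ \cup\ \bigl(R_G\cap(\{\varepsilon\}\times C^*)\bigr).$$
One can build in logarithmic space an LTr $H:X\vdash C$ with
$$R_H=\{(ue,v)\mid u\mathrel Kv,\ e\in E^*\}.$$

### 7.1 The Transformer $H$

We rename the input and temporary symbols of $G$, and the outputs of $M$ accordingly, so that $X$ is disjoint from the alphabet of $G$.

We may also assume that *$G$ never deletes an output symbol*. To ensure this, give each $c\in C$ a temporary twin that can replace $c$ on either side of any rule, and then remove the rules that delete $c$ itself. Identifying twins maps new derivations to old ones. An old derivation is reproduced by using twins for the letters that are eventually deleted.

The grammar $H$ contains $G$, the driver of the machine, and the following parts.

- **Loader.** There are new symbols $\lambda_1,\lambda_2,\lambda_3$, which write $\#,p,\#$. For each $x\in X$ there are new symbols $x^0,x^1,x^2$, which write $\varepsilon,\#,x$. All have colour 0. We add the rules $x^0\dashrightarrow x$ and the chain rules of
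$$\Bigl(\sum_{x\in X}x^0x^1x^2\Bigr)^*\lambda_1\lambda_2\lambda_3.$$
The words of this language write the codes $[up]$ for $u\in X^*$.

- **Unloader.** There are new *blanks* $\mu_1,\dots,\mu_8$, which read $\#,\triangleright,\#,\#,f,\#,\triangleleft,\#$, and a new symbol $\sigma$, which reads $\varepsilon$. Each $a\in A$ also belongs to the unloader and reads $a$. These symbols have no colour, and each deletes the coloured symbols that it matches. We add $\sigma\dashrightarrow d$ and the chain rules of
$$\mu_1\mu_2(\mu_3A)^*\mu_4\mu_5\mu_6\mu_7\mu_8\,\sigma.$$
The words of this language read the codes $[{\triangleright}u'f{\triangleleft}]$ for $u'\in A^*$.

- **Proxy.** A new symbol $g'$ has the rules that $g$ has in $G$, and also $g'\dashrightarrow\sigma$. Every symbol of $B\cup C\cup\{g'\}$ deletes the blanks. Every symbol of $C$ deletes $g'$.

- **Axiom.** Besides its rules in $G$, the axiom inserts $\lambda_3$, $d$, $\sigma$ and $g'$, and deletes the symbols of $E$.

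All symbols outside $X\cup C$ are temporary, and $H$ is an LTr.

### 7.2 Proof of the Preprocessing Lemma

**Completeness.** The axiom can delete any suffix in $E^*$, so it suffices to show $K\subseteq R_H$. The pairs $(\varepsilon,v)\in R_G$ are in $R_H$ because $H$ contains $G$.

Let $u\approx u_0$, $u_0\mathrel Mu'$ and $u'\mathrel{R_G}v$, where $v$ ends with $c$. Starting from the store $u$, the axiom makes four calls.

1. A call of $\lambda_3$ replaces $u$ with a word of colour 0 that writes $[u_0p]\sqsubseteq[{\triangleright}u_0p{\triangleleft}]$.
2. A call of $d$ yields $sd$ with $\mathrm{wr}(s)\sqsubseteq[{\triangleright}u'f{\triangleleft}]$, by Lemma 5.2(1).
3. A call of $\sigma$ replaces $sd$ with the unloader word for $u'$.
4. A call of $g'$ deletes $\sigma$ and imitates a run of $G$ from $u'$ to $v$. Whenever the store ends with a blank, the first letter of the agenda deletes it.

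Thus $ug\Rightarrow^*vg'g$. By Lemma 3.4(3), $vg'g\Rightarrow^*vg'cg\Rightarrow vcg$. Since $vc\approx v$, Lemma 3.4(1) gives $u\mathrel{R_H}v$.

**Soundness.** The symbols of the loader, driver and unloader form the *first stage*. Those of $B\cup C\cup\{g'\}$ form the *second stage*. The symbols of $X$, the coloured symbols and $d$ are called *raw*. Each stage inserts only its own symbols. The first stage deletes only raw symbols, and the second stage deletes no raw symbol.

Take a pair in $R_H$ with output $v$, and a shortest run witnessing it. We claim:

> (★) Every call made by $g$ deletes the last letter of the store it starts from, unless it is a second-stage call and that store is in $C^*$.

Indeed, any other call leads from some $x$ to some $xy$, where the letters of $y$ are new. If they are all deleted later, omitting the call and these deletions gives a shorter run. So a letter of $y$ survives. It belongs to $C$, hence the call is second-stage. All of $x$ survives below it, hence $x\in C^*$.

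Before its first call, $g$ deletes some suffix $e\in E^*$ of the input and leaves a store $u$. Assume first that $u\ne\varepsilon$. Then (★) forces the following course.

1. The first call deletes a letter of $X$, so it is a call of $\lambda_3$. By Lemma 3.2(2), it leads from $u=u_1u_2$ to $u_1s$, where $u_2\neq\varepsilon$ is erased by a loader path that is a subword of $s$. Let $u_0\in X^+$ be the word spelled by the letters $x^0$ of that path. Then $u_2\preceq u_0$ and $[u_0p]\sqsubseteq\mathrm{wr}(s)$.

2. The store now ends with $\lambda_3$, which $g$ cannot delete. The next call must delete it, so it is a call of $d$ or of $\sigma$. A call of $d$ does not touch $u_1$. By Lemma 5.2(2), it leaves $u_1s'd$ where $\mathrm{wr}(s')$ accounts for $u_0p$. It must be followed by a call of $\sigma$, the only symbol that deletes $d$. If $d$ is not called, put $s'=s$.

3. By Lemma 3.2(2), the call of $\sigma$ leaves a store $wy$. Here $w$ is a prefix of $u_1s'$, and $y$ is a word of unloader symbols that ends with $\sigma$. The part of the store that was removed is erased by an unloader path $\pi\sqsubseteq y$.

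4. Only $g'$ deletes $\sigma$, so the next call is a call of $g'$.

We show that $w=\varepsilon$. During the call of $g'$, only the second stage acts. Afterwards $g'$ stays in the store, above $w$, until some $c\in C$ deletes it. This must happen, since $g'\notin C$. From then until this $c$ returns, again only the second stage acts. Finally $c$ stays in the store forever. Thus no letter of the raw word $w$ is ever deleted. We conclude that $w=\varepsilon$, and also that $v\neq\varepsilon$.

The unloader deletes no symbol of $X$, so $u_1=\varepsilon$ and $u\preceq u_0$. Let $u'$ be the projection of $y$ on $A$. Then
$$\mathrm{wr}(s')\preceq\mathrm{rd}(\pi)\sqsubseteq[{\triangleright}u'f{\triangleleft}].$$
Lemma 5.1 gives $u_0p\leadsto^*{\triangleright}u'f{\triangleleft}$, and Lemma 4.1 gives $u_0\mathrel Mu'$. Hence $u\mathrel{({\approx}.M)}u'$.

It remains to examine the final part $\langle y,g\rangle\rightarrowtail^*\langle v,g\rangle$ of the run. We treat the case $u=\varepsilon$ at the same time, by taking $y=u'=\varepsilon$. The store $y$ has no raw letter, and second-stage calls create none. By (★), there is no further first-stage call.

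Erase all blanks and all occurrences of $\sigma$ and $g'$ from this part of the run. Whenever $g'$ is first on the agenda, the agenda is $g'g$. Every move therefore becomes either trivial or a move of $G$, and $u'\mathrel{R_G}v$. In both cases $u\mathrel Kv$. ∎

### 7.3 Proofs of the Theorems

**Corollary 7.4.** Let $M\subseteq X^*\times A^*$ be gainy, and let $X\cap C=\varnothing$.

1. If $G:A\vdash C$ is a passive ALTr, then ${\approx}.M.S_G$ is realized by a passive ALTr built in logarithmic space.
2. Let $G:A\vdash C$ be an LTr, assume $\varepsilon\mathrel M\varepsilon$, and let $R={\approx}.M.R_G$. Then $R\setminus(X^+\times\{\varepsilon\})$ is realized by an LTr built in logarithmic space. If $R$ is coherent, it is a leftist transformation.

*Proof.* 1. Take $G'$ from Fact 3.3 and a fresh symbol $b_0$. The relation
$$M'={\sqsubseteq}.\{(b_0u,b_1u')\mid u\mathrel Mu'\}.{\sqsubseteq}$$
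is gainy by Lemma 4.2. Since ${\sqsubseteq}.R_{G'}=R_{G'}$, we have $b_0u\mathrel{({\approx}.M'.R_{G'})}b_2v$ iff $u\mathrel{({\approx}.M.S_G)}v$. The words $b_0u$ and $b_2v$ are nonempty, so Lemma 7.3 with $E=\varnothing$ and Fact 3.3 conclude.

2. From $\varepsilon\mathrel M\varepsilon$ and ${\sqsubseteq}.R_G=R_G$, we get $\varepsilon\mathrel Rv$ iff $\varepsilon\mathrel{R_G}v$. So $K=R\setminus(X^+\times\{\varepsilon\})$ in Lemma 7.3, and $E=\varnothing$ gives the first claim.

If $R$ is coherent, take $E=\{x\in X\mid x\mathrel R\varepsilon\}$. Coherence gives $R_H\subseteq R$. Conversely, $R={\sqsubseteq}.R$, so $u\mathrel R\varepsilon$ implies $u\in E^*$ and hence $u\mathrel{R_H}\varepsilon$. ∎

*Proof of Theorem 7.1.* The conditions are necessary by Lemma 3.4 and Corollary 4.4.

For sufficiency, let $\bar C$ be a fresh copy of $C$. Let $G_0:\bar C\vdash C$ have the rules $g\to c$, $c\to c'$ and $c\dashrightarrow\bar c$ for all $c,c'\in C$. Only the first call made by $g$ can delete anything, so Lemma 3.2 gives $\bar y\mathrel{R_{G_0}}v$ iff $y\preceq v$. The same construction over $C\uplus\{b_2\}$, with Fact 3.3, gives a passive ALTr for the same relation.

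Let $\bar M$ be $M$ with its outputs renamed into $\bar C$. Then ${\approx}.\bar M.R_{G_0}={\approx}.M.{\preceq}=M$, and Corollary 7.4 applies. ∎

*Proof of Theorem 7.2.* In item 1 we may assume that $G$ is passive, by Theorem 7.1. Let $T$ stand for $S_G$ or $R_G$, and put
$$M={\sqsubseteq}\ \cup\ (T.{\sqsubseteq}.h)^+ .$$
This relation contains $(\varepsilon,\varepsilon)$, and it is gainy by Corollary 4.4 and Lemma 4.2. Since ${\sqsubseteq}.h=h.{\sqsubseteq}$ and ${\preceq}.T=T$,
$${\approx}.M.T=(T.h)^*.T=T.(h.T)^*.$$
Corollary 7.4 gives the required transformers. For composition, apply it to $M=R_{G_1}.{\sqsubseteq}$ and $G_2$. Coherence is necessary by Lemma 3.4(2). ∎

### 7.4 The Remaining Restrictions

**Example 7.5 (Empty outputs).** Let $A=\{a_1,a_2,e_1,e_2\}$ and $C=\{c_1,\dots,c_4\}$, with $h(c_i)=e_i$ for $i=1,2$. Let $G$ have the rules
$$g\to c_1,\qquad c_1\to c_2,\qquad c_i\dashrightarrow a_i,\qquad g\dashrightarrow e_i\qquad(i=1,2).$$
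Then $a_i\mathrel{R_G}c_2c_1$ for $i=1,2$, and $e_2e_1\mathrel{R_G}\varepsilon$. So $R_G.h.R_G$ relates both $a_1$ and $a_2$ to $\varepsilon$.

However, $a_1a_2$ is not in the domain of $R_G$. The letter $a_2$ must be deleted by some $c_2$, which then stays next to $a_1$ forever. Thus neither $R_G.h.R_G$ nor $R_G.(h.R_G)^*$ is coherent, and neither is a leftist transformation.

After renaming the second copy of $G$, this is a counterexample to closure under composition as stated in [CS10, Thm. 4.3]. In the union of two grammars, the axiom can start the first grammar again once everything written so far has been erased. Theorem 7.2(2) gives the corrected statement.

**Example 7.6 (Active anchors).** Add anchors to $G$, together with the rules
$$c_2\to b_2,\qquad b_2\dashrightarrow b_1,\qquad g\dashrightarrow b_1,\qquad b_1\to c_3,\qquad c_3\to b_2.$$
Now $a_i\mathrel{S_G}c_2c_1$ and $e_2e_1\mathrel{S_G}c_3$. So $S=S_G.(h.S_G)^*$ contains $(a_1,c_2c_1)$ and $(a_2,c_3)$. Its domain still excludes $a_1a_2$, and none of its outputs has a $c_3$ to the right of a $c_1$.

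Suppose that some ALTr realizes $S$, and consider a run for $(a_2,c_3)$. If the surviving $c_3$ is inserted during the call of the initial anchor, then $a_2$ and all letters inserted to its right disappear. Hence $a_2g\Rightarrow^*g$, which puts $a_1a_2$ in the domain of $S$. Otherwise the proof of Lemma 3.4(3) gives $g\Rightarrow^*c_3g$, and so $a_1\mathrel Sc_2c_1c_3$. Both are impossible, so Theorem 7.2(1) does not extend to all ALTr's.

## 8 Conclusion

Leftist grammars and gainy machines simulate each other. This identifies the upward-closed transformations, yields transitive closures under weaker hypotheses than before, and settles the complexity of accessibility. The simulation needs little control over derivations, because every misbehaviour of the driver amounts to an error that the machine could have made itself.

Two questions are left open. We have no characterization of the transformations that are not upward closed. We also have not determined the exact level of the fast-growing hierarchy reached by grammars with a given number of symbols.

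## A Proof of Lemma 3.4

**1.** An input letter never acts and is eventually deleted. We may replace it with $n\geq0$ adjacent copies, and its deletion with $n$ deletions. This gives closure under $\preceq$ on the left.

For the right-hand side, let $z\Rightarrow^*vcw$, where $z$ is the initial word and $c\in C$. The displayed $c$ is inserted in some step $xay\Rightarrow xcay$. It is never deleted, so the rest of the derivation splits into $xc\Rightarrow^*vc$ and $ay\Rightarrow^*w$. Therefore
$$z\Rightarrow^*xay\Rightarrow^2xccay\Rightarrow^*vccw.$$
If $w=cw'$, we also have $z\Rightarrow^*xay\Rightarrow^*xcw'\Rightarrow^*vcw'$. So output letters can be both doubled and merged.

**2.** Clearly $\varepsilon\mathrel{R_G}\varepsilon$. If $u\mathrel{R_G}v$ and $u'\mathrel{R_G}\varepsilon$, then $uu'g\Rightarrow^*ug\Rightarrow^*vg$.

**3.** In a run $\langle u,g\rangle\rightarrowtail^*\langle vc,g\rangle$, the agenda is always a path that ends with $g$. Let $cw$ be the agenda just after the last letter of $vc$ is inserted. Then $g\Rightarrow^*cw$. This $c$ survives and ends next to $g$, so $w\Rightarrow^*g$. ∎

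## B Proof of Lemma 4.2

Let $\tau\subseteq X^*\times Y^*$ be given by a transducer with initial state $q_0$. The machine has the states of the transducer, new states $p$ and $f$, and these rules:

- $ap\mapsto pa$ for $a\in X$, and ${\triangleright}p\mapsto{\triangleright}q_0$;
- $qx\mapsto yq'$ for each transition from $q$ to $q'$ that reads $x$ and writes $y$;
- $q{\triangleleft}\mapsto f{\triangleleft}$ for each accepting $q$.

Perfect computations realize $\tau$. In any computation from ${\triangleright}up{\triangleleft}$ to ${\triangleright}vf{\triangleleft}$, the transitions used read a superword of $u$ and write a subword of $v$. So the machine computes ${\sqsubseteq}.\tau.{\sqsubseteq}$.

Enlarging a tape alphabet does not change the relation computed, since no rule removes the new symbols. We may thus assume that the machines we combine have a common tape alphabet and disjoint states. Let $\mathcal I_Y$ be the above machine for the identity on $Y^*$. For arbitrary tape words $u$ and $v$, it leads from ${\triangleright}up{\triangleleft}$ to ${\triangleright}vf{\triangleleft}$ iff $u\in Y^*$ and $u\sqsubseteq v$.

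To *link* $q$ to $q'$ is to add the rule $q{\triangleleft}\mapsto q'{\triangleleft}$. For a union, link new initial and final states to those of the two machines. For a composition through $Y^*$, link the first machine, $\mathcal I_Y$ and the second machine in sequence. For a transitive closure on $Y^*$, link the final state back to the initial state through $\mathcal I_Y$.

Correctness follows by cutting computations at the links. If a passage through $\mathcal I_Y$ turns $u$ into $v$, then $u\in Y^*$, and the next piece can be started from $u$ by an error step. ∎

## C Proof of Proposition 4.3

Let $\alpha=\alpha_1\cdots\alpha_n$, and let $k_0$ be the initial state of an automaton for $L$ without $\varepsilon$-transitions. The tape alphabet is $\Sigma\uplus\{\bullet\}$. The machine works in phases $j=1,\dots,n+2$. In phase $j$, the symbol $\bullet$ has the rules of $\alpha_j$ if $j\le n$, no rules if $j=n+1$, and the rules of $g$ if $j=n+2$. No symbol inserts or deletes $\bullet$.

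The states are $p$, $f$, and the triples $(j,k,a)$, where $k$ is an automaton state and $a$ is a tape symbol. In the table, $k'$ ranges over the $b$-successors of $k$, and grammar rules are those of phase $j$.

| | Rules | Condition |
|---|---|---|
| (0) | $ap\mapsto pa$ and ${\triangleright}p\mapsto{\triangleright}(1,k_0,\bullet)$ | $a\in A$ |
| (1) | $(j,k,a)\mapsto(j,k,b)\,a$ | $a\to b$ |
| (2) | $b\,(j,k,a)\mapsto(j,k,a)$ | $a\dashrightarrow b$ |
| (3) | $(j,k,b)\,a\mapsto b\,(j,k,a)$ and ${\triangleright}(j,k,b)\,a\mapsto{\triangleright}(j,k',a)$ | $a\to b$ |
| (4) | $(j,k,\bullet)\mapsto b\,(j+1,k,\bullet)$ and ${\triangleright}(j,k,\bullet)\mapsto{\triangleright}(j+1,k',\bullet)$ | $j\le n$, $b=\alpha_j$ |
| (5) | $(n+1,k,\bullet)\,a\mapsto a\,(n+1,k,\bullet)$ | $a\in A$ |
| (6) | $(n+1,k,\bullet){\triangleleft}\mapsto(n+2,k,\bullet){\triangleleft}$ | |
| (7) | $(n+2,k,\bullet){\triangleleft}\mapsto f{\triangleleft}$ | $k$ accepting |

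A configuration ${\triangleright}x(j,k,a)w{\triangleleft}$ is *well formed* if $aw=\pi{\bullet}u$, where $\pi\bullet$ is a path in phase $j$, $u\in A^*$, and $u=\varepsilon$ when $j=n+2$.

**Perfect computations.** Rules (1)–(6) preserve well-formedness. Let $\beta$ be the word fed to the automaton so far. The configuration above represents
$$\langle\beta x,\ \pi\,\alpha_j\cdots\alpha_n\,u\,g\rangle,$$
where $\alpha_j\cdots\alpha_n$ is empty for $j>n$. Rule (1) is an insertion, (2) is a deletion, (3)–(5) are returns, and (6) changes nothing.

Conversely, the machine can follow any run from $\langle\varepsilon,\alpha ug\rangle$ to $\langle\beta v,g\rangle$ with $\beta\in L$. It uses the second forms of (3) and (4) exactly for the returns of the letters of the final prefix $\beta$. When such a letter returns, the store holds only the preceding letters of $\beta$, so these forms are applicable. Thus:

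> A perfect computation leads from ${\triangleright}(1,k_0,\bullet)u{\triangleleft}$ to ${\triangleright}vf{\triangleleft}$ iff $\alpha ug\Rightarrow^*\beta vg$ for some $\beta\in L$.

In particular, the machine computes every pair of the required relation.

**Removing errors.** Assume ${\triangleright}xqw{\triangleleft}\leadsto^*{\triangleright}vf{\triangleleft}$, where $q$ is a triple. We claim that, for some $w'\sqsupseteq w$ and $v'\sqsubseteq v$, the configuration ${\triangleright}xqw'{\triangleleft}$ is well formed and has a perfect computation to ${\triangleright}v'f{\triangleleft}$.

We use induction on the length of the computation. If the first step uses (7), take $w'=\varepsilon$ and $v'=x$. Otherwise, let $w''$ be the word that the induction hypothesis gives for the second configuration, and consider the first step.

- *An error step.* Take $w'=w''$. From the perfect computation, remove the letters that the error added to $x$, together with the steps (2) that delete them. All other steps remain valid, and the output can only shrink.
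- *Rule (1).* Here $aw\sqsubseteq w''$, so $w''=w_1aw'$ for some $w'\sqsupseteq w$. Since $a$ has an insertion rule, $a\notin A$. This occurrence of $a$ therefore lies in the path part of $bw''$. Hence ${\triangleright}x(j,k,a)w'{\triangleleft}$ is well formed, and it reaches ${\triangleright}x(j,k,b)w''{\triangleleft}$ by repeated use of (1).
- *Rules (2), (4) and (6).* Take $w'=w''$ and apply the same rule. Well-formedness of the second configuration gives $w''\in A^*$ for (4), and $w''=\varepsilon$ for (6).
- *Rules (3) and (5).* Take $w'=aw''$ and apply the same rule. Its side condition ensures well-formedness.

This proves the claim. Now let $u\in A^*$ and $v\in C^*$. A computation from ${\triangleright}up{\triangleleft}$ to ${\triangleright}vf{\triangleleft}$ visits some ${\triangleright}(1,k_0,\bullet)w{\triangleleft}$ with $u\sqsubseteq w$. By the claim, $\alpha u'g\Rightarrow^*\beta v'g$ with $u\sqsubseteq u'\in A^*$, $\beta\in L$ and $v'\sqsubseteq v$. The letters of $u'$ are inactive and are all deleted. Dropping the superfluous ones gives $\alpha ug\Rightarrow^*\beta v'g$. ∎

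## D Proof of Lemma 6.2

A *lossy machine* has the same syntax as a gainy one, but its errors remove tape symbols. By Lemma 4.1, $z\leadsto^*z'$ holds between configurations iff $z'$ reaches $z$ in the lossy machine with reversed rules. So it suffices to prove the lemma for lossy machines. The translations are routine.

**From LCS's to machines.** Represent the LCS configuration $(q,w)$ by ${\triangleright}qw{\triangleleft}$. A transition from $q$ to $q'$ that reads $a$ becomes ${\triangleright}qa\mapsto{\triangleright}q'$. A transition that writes $a$ uses two new states $\delta,\delta'$ and, for all messages $b$, the rules
$${\triangleright}q\mapsto{\triangleright}\delta,\quad \delta b\mapsto b\delta,\quad \delta{\triangleleft}\mapsto\delta'a{\triangleleft},\quad b\delta'\mapsto\delta'b,\quad{\triangleright}\delta'\mapsto{\triangleright}q'.$$
The tape then undergoes exactly the channel operations and losses. This gives $\mathbf F_{\omega^\omega}$-hardness.

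**From machines to LCS's.** Represent ${\triangleright}xqy{\triangleleft}$ by the control state $q$ and the channel content ${\triangleright}x{\diamond}y{\triangleleft}$. To apply a rule, the LCS reads its channel from $\triangleright$ to $\triangleleft$ and writes it back, making the replacement around $\diamond$.

A complete round writes each of $\triangleright,\diamond,\triangleleft$ as often as it reads it. So none of them is lost in a run that reaches the representation of a configuration. Any other loss is a loss of the machine before or after the step. The message alphabet has $|\Gamma|+3$ symbols, which gives both upper bounds.

**A fixed machine.** Fix an alphabet $\Lambda$ of $k+2$ messages. For an LCS over $\Lambda$, let $D_q$ be a delimited description of its states and transitions in which the state $q$ is marked. We write it over a fixed alphabet disjoint from $\Lambda$, with a length that does not depend on $q$.

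One fixed machine interprets all such descriptions. From ${\triangleright}pD_qw{\triangleleft}$, it chooses a transition leaving $q$ and moves the mark to its target, working in place as a linear bounded automaton does. It remembers the channel operation in its finite control, performs it on $w$, and goes back to the left end in state $p$.

Its rules preserve the number of tape symbols outside $\Lambda$. So no such symbol is lost in a run from ${\triangleright}pD_qw{\triangleleft}$ to ${\triangleright}pD_{q'}w'{\triangleleft}$. (Detecting losses through a conserved quantity is the usual device in lower bounds for lossy systems, as in [CS08].) Such a run therefore exists iff the LCS can go from $(q,w)$ to $(q',w')$, and this problem is $\mathbf F_{\omega^k}$-hard. ∎
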